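# A short proof of the Gaussian free field limit for the Airy$_\beta$ line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorin and Zhang proved that, for every $\beta>0$, the centered height function of the Airy$_\beta$ line ensemble converges to a pullback of the Gaussian free field. We give a short proof of the full theorem that uses no formula for the moments of the ensemble. We apply the generator of Dyson Brownian motion to the logarithm of the characteristic polynomial. The resulting identity gives the moment bounds, the Gaussian law and the space-time covariance.

## 1. Introduction

### The theorem

Fix $\beta>0$. Stationary Dyson Brownian motion $\lambda_1\ge\dots\ge\lambda_n$ solves
$$
d\lambda_i=\sqrt{2/\beta}\,dB_i+\Big(\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}2\Big)dt. \tag{1}
$$
At each time its density on $\mathbb R^n$ is proportional to
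$$
\prod_{i<j}(\lambda_i-\lambda_j)_+^\beta\ \prod_i e^{-\beta\lambda_i^2/4}. \tag{2}
$$
The Airy$_\beta$ line ensemble $\mathcal A_1\ge\mathcal A_2\ge\cdots$ is the limit in law of $n^{1/6}\lambda_i(n^{-1/3}t)-2n^{2/3}$ as $n\to\infty$. For $0<\eta\le1/2$ put
$$
a_i(t)=\eta\,\mathcal A_i(\eta^{-1/2}t),\qquad N_\eta(t,x)=\#\{i:a_i(t)>x\},\qquad H_\eta=N_\eta-\mathbb EN_\eta .
$$

Pull back the Dirichlet Gaussian free field of the upper half-plane by $(t,x)\mapsto t/2+\mathrm i\sqrt{-x}$, and extend it by zero to $x\ge0$. Its covariance kernel is
$$
G(s,x;t,y)=\frac1{4\pi}\log\frac{(s-t)^2/4+(\sqrt{-x}+\sqrt{-y})^2}{(s-t)^2/4+(\sqrt{-x}-\sqrt{-y})^2}\qquad(x,y<0),
$$
and $G=0$ otherwise.

Call a signed measure $\nu(dt,dx)=\phi(t,x)\,m(dt)\,dx$ *admissible* if $m$ is a finite Borel measure, $\phi$ is Borel and continuous in $x$, and
$$
|\phi(t,x)|\le C\big((1+|x|)^{-\gamma}+e^{\Lambda x}\big)\qquad\text{for some }C,\Lambda>0,\ \gamma>3. \tag{3}
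$$

**Theorem.** *Let $\nu_1,\dots,\nu_d$ be admissible. As $\eta\to0$, the vector $\big(\sqrt{\beta\pi/2}\int H_\eta\,d\nu_j\big)_{j\le d}$ converges in law and in all joint moments to the centered Gaussian vector with covariances $\iint G\,d\nu_j\,d\nu_k$.*

### Previous results and what is new

The theorem is due to Gorin and Zhang [GZ, Theorem 1.1 and Section 8]. They use two classes of test measures, with densities continuous in $x$:

- measures on one time slice with density at most $B(e^{\lambda x}+e^{\Lambda x})$ in absolute value, where $\lambda,\Lambda>0$;
- planar measures with density at most $B(t)(e^{\lambda x}+e^{\Lambda x})$ in absolute value, where $B\in L^1(\mathbb R)$.

Both are admissible: take $m=\delta_t$ and $m=B(t)\,dt$ respectively. Dimitrov, Fu and Zhou [DFZ] independently treated $\beta=2$ and compactly supported test functions by determinantal methods.

The proof in [GZ] is the only one I know for general $\beta$. It starts from the principal-value moment formula of [GXZ] and expands cumulants over connected graphs and in powers of $1/\beta$. It justifies these expansions by adapting the proofs of [GXZ], and removes the unwanted terms by three cancellation identities.

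What is new here is the proof. Lemmas 1, 2, 4 and Proposition 3 below replace all of that analysis (Sections 2–7 and the appendix of [GZ]). No moment formula, local law, rigidity estimate or central limit theorem is quoted. As a by-product, the test measures need only decay polynomially at $-\infty$.

Several techniques are borrowed, and each is proved here in the form needed.

- Loop equations for these fluctuations go back to Johansson [J]. Bourgade, Mody and Pain [BMP] showed that they give optimal moment bounds; see also [BH]. Lemma 1 is a version of their local law.
- The use of the generator at a fixed time follows Lambert, Ledoux and Webb [LLW].
- Itô's formula along characteristics was used for mesoscopic central limit theorems by Huang and Landon [HL] and, at the edge, by Adhikari and Huang [AH]. The link between Dyson's dynamics and the free field goes back to Spohn [S].
- The sine transform of $G$, and the passage to continuous test functions by association and polynomial approximation, follow [GZ]. Association of the Airy$_\beta$ points is due to [BKM].

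### Inputs

Apart from textbook analysis and probability, we use three facts.

**(A) Existence.** For every $\beta>0$, equation (1) holds as a semimartingale decomposition, with drift locally integrable in time [CL]. The limit defining $\mathcal A$ exists in law, jointly for finitely many indices and times, and is a stationary family of real continuous curves. See [HZ, Definition 1.1 and Theorem 1.2], or [GXZ, Theorem 1.6] up to the usual exponential time change.

**(B) The Tracy–Widom tail** [RRV]. As $u\to\infty$, $\mathbb P(\mathcal A_1(0)>u)=\exp\big(-(\tfrac23+o(1))\beta u^{3/2}\big)$.

**(C) The FKG inequality** [FKG, KR]. Suppose a density on $\mathbb R^n$ satisfies $\rho(x\vee y)\rho(x\wedge y)\ge\rho(x)\rho(y)$. Then its coordinates are *associated*: any two square-integrable nondecreasing functions of them have nonnegative covariance. Association is preserved by nondecreasing maps and by limits in law [EPW].

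Throughout, $p\ge2$ is an even integer and $\|\cdot\|_p$ is the norm in $L^p(\mathbb P)$. Constants may depend on $\beta$. Square roots and logarithms are principal.

We record one bound on $G$. We have $0\le G(s,x;t,y)\le G(0,x;0,y)$. The integral $\int_{-\infty}^0G(0,x;0,y)\,dy/|y|$ is finite, and by scaling it does not depend on $x<0$. Hence
$$
\iint|\phi(x)\psi(y)|\,G(s,x;t,y)\,dx\,dy\le C\int_{-\infty}^0|\phi|\ \cdot\ \sup_{y<0}|y\psi(y)|. \tag{4}
$$
We write
$$
\mathcal C(s,\phi;t,\psi)=\frac2{\beta\pi}\iint\phi(x)\psi(y)\,G(s,x;t,y)\,dx\,dy .
$$

## 2. The logarithm of the characteristic polynomial

Put $\varepsilon=\eta^{3/2}$, $K=(\varepsilon n)^{1/3}$ and
$$
x_i(t)=\sqrt{\varepsilon K}\,\lambda_i(t/K)-2K^2 .
$$
By (A), $x_i(t)\to a_i(t)$ in law as $n\to\infty$ with $\eta$ fixed. With new Brownian motions, (1) becomes
$$
dx_i=\sqrt{2\varepsilon/\beta}\,dB_i+b_i\,dt,\qquad b_i=\sum_{j\ne i}\frac{\varepsilon}{x_i-x_j}-v(x_i),\qquad v(x)=K+\frac x{2K}.
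$$
The generator and its bilinear form are
$$
L=\sum_i\Big(\frac\varepsilon\beta\,\partial_i^2+b_i\partial_i\Big),\qquad\Gamma(F,\Phi)=\frac\varepsilon\beta\sum_i\partial_iF\,\partial_i\Phi .
$$
The stationary density $\rho$ is absolutely continuous in each variable, and $\partial_i\rho=(\beta/\varepsilon)b_i\rho$ is integrable because $\beta>0$. Integration by parts gives
$$
\mathbb E[F\,L\Phi]=-\mathbb E\,\Gamma(F,\Phi) \tag{5}
$$
for smooth $F,\Phi$ with $F,\nabla F,\nabla\Phi,\nabla^2\Phi$ bounded.

The map $\zeta\mapsto w=\zeta^2$ is a bijection from $Q=\{\operatorname{Re}\zeta>0,\ \operatorname{Im}\zeta\ne0\}$ onto $\mathbb C\setminus\mathbb R$. Define
$$
\ell(\zeta)=\sum_i\log(\zeta^2-x_i),\qquad S(w)=\sum_i\frac\varepsilon{x_i-w},\qquad Y=S+v,\qquad r(w)=\sqrt w\,\sqrt{1+\frac w{4K^2}} .
$$
Then $r^2=v^2-K^2$, and $\operatorname{Im}r>0$ when $\operatorname{Im}w>0$.

We have $\partial_i\ell=1/(x_i-w)$ and $\varepsilon\sum_i\partial_i^2\ell=-S'$. Symmetrizing in $i,j$, and using $\varepsilon n=K^3$, we get
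$$
\sum_{i\ne j}\frac{2\varepsilon^2}{(x_i-x_j)(x_i-w)}=\varepsilon S'-S^2,\qquad\sum_i\frac{2\varepsilon\,v(x_i)}{x_i-w}=2v(w)S+K^2 .
$$
Together these give the basic identity
$$
2L\ell(\zeta)=-\frac{Y(w)^2-r(w)^2}\varepsilon+\kappa S'(w),\qquad\kappa=1-\frac2\beta. \tag{6}
$$

**Lemma 1.** *If $h=\operatorname{Im}w>0$ and $\varepsilon\le h\operatorname{Im}r(w)$, then $\|Y(w)-r(w)\|_p\le C_p\,\varepsilon/h$.*

*Proof.* Let $D=h(Y-r)/\varepsilon$ and $F=\bar D|D|^{p-2}$. Both are bounded functions of the particles. Apply (5) with $\Phi=\ell$, insert (6) and multiply by $h$:
$$
\mathbb E\big[(Y+r)|D|^p\big]=\kappa h\,\mathbb E[S'F]+\frac{2\varepsilon}\beta\,\mathbb E\sum_i\frac h{x_i-w}\,\partial_iF .
$$
Here $|x_i-w|\ge h$ and $|\partial_iF|\le p|D|^{p-2}|\partial_iD|$. Moreover
$$
h|S'|\le\sum_i\frac{\varepsilon h}{|x_i-w|^2}=\varepsilon\sum_i|\partial_iD|=\operatorname{Im}S\le\operatorname{Im}Y .
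$$
Taking imaginary parts in the identity therefore gives
$$
\operatorname{Im}r\cdot\mathbb E|D|^p\le\mathbb E\Big[\operatorname{Im}Y\cdot\Big(|\kappa||D|^{p-1}+\frac{2p}\beta|D|^{p-2}-|D|^p\Big)\Big].
$$
The polynomial in $|D|$ is bounded above by a positive constant $c_p$, and $\operatorname{Im}Y\ge0$. So the right side is at most $c_p\,\mathbb E\operatorname{Im}Y\le c_p\big(\operatorname{Im}r+\varepsilon\|D\|_p/h\big)$. Dividing by $\operatorname{Im}r\ge\varepsilon/h$ gives $\|D\|_p^p\le c_p(1+\|D\|_p)$, which bounds $\|D\|_p$. ∎

**Convention.** Until the end of Section 3, $\varepsilon\to0$ and all estimates are uniform in $n\ge\varepsilon^{-4}$, that is, in $K\ge1/\varepsilon$. A random function is $O(\varepsilon^k)$ if, for each $p$ and each compact set of its arguments, its $L^p$ norm is at most $C\varepsilon^k$ for small $\varepsilon$. Such bounds multiply, by Hölder's inequality. For holomorphic functions they pass to derivatives and divided differences, by Cauchy's formula.

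Let
$$
f_\zeta(x)=\frac{2\zeta}{\zeta^2-x},\qquad X(\zeta)=\ell'(\zeta)-\mathbb E\ell'(\zeta)=\sum_if_\zeta(x_i)-\mathbb E\sum_if_\zeta(x_i).
$$

**Lemma 2.** *For $\zeta,\xi\in Q$ we have $X(\zeta)=O(1)$ and*
$$
2L\ell(\zeta)=X(\zeta)+O(\varepsilon),\qquad\Gamma\big(\ell(\zeta),\ell(\xi)\big)=\frac1{\beta(\zeta+\xi)}+O(\varepsilon).
$$

*Proof.* Since $K\ge1/\varepsilon$, we have $r(w)=\sqrt w+O(\varepsilon)$. Lemma 1 and complex conjugation give $Y-r=O(\varepsilon)$ on $\mathbb C\setminus\mathbb R$. Hence
$$
X(\zeta)=-2\zeta\,\frac{Y-\mathbb EY}\varepsilon=O(1),\qquad S(w)=\sqrt w-K+O(\varepsilon).
$$
In (6), substitute $Y+r=2\zeta+O(\varepsilon)$ and $S'=1/(2\zeta)+O(\varepsilon)$. This shows that $2L\ell-X$ is a deterministic quantity plus $O(\varepsilon)$. Its mean is zero by (5), so it is $O(\varepsilon)$. Finally,
$$
\beta\,\Gamma\big(\ell(\zeta),\ell(\xi)\big)=\frac{S(\zeta^2)-S(\xi^2)}{\zeta^2-\xi^2}=\frac1{\zeta+\xi}+O(\varepsilon).\qquad∎
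$$

Lemma 2 says that, to leading order, the fluctuations are translated at speed $1/2$ in the variable $\zeta$ and driven by a noise with deterministic covariance.

## 3. Rational test functions

Let $\mathcal R$ be the space of real rational functions with no real poles that are $O(x^{-2})$ at infinity.

**Proposition 3.** *Let $f_1,\dots,f_d\in\mathcal R$ and $t_1,\dots,t_d\in\mathbb R$. Let $Z$ be $\sum_j\sum_if_j(x_i(t_j))$ minus its mean. Then $Z=O(1)$, and for real $\theta$,*
$$
\mathbb Ee^{\mathrm i\theta Z}\to e^{-\theta^2\sigma^2/2},\qquad\sigma^2=\sum_{j,k}\mathcal C(t_j,f_j';t_k,f_k').
$$

*Proof.* By stationarity, assume that all $t_j$ lie in $[0,T]$.

By the residue theorem, $f_j(x)=\frac1{2\pi\mathrm i}\oint\frac{f_j(w)}{x-w}\,dw$ for real $x$, where the contour consists of small circles around the poles. Substituting $w=\zeta^2$ gives $f_j=\int f_\zeta\,\mu_j(d\zeta)$, with $\mu_j$ a compactly supported complex measure on $Q$. Since $f_j$ is real, we may symmetrize so that $\mu_j(\bar A)=\overline{\mu_j(A)}$, where $\bar A$ is the complex conjugate of the set $A$.

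For $s\ge0$ define
$$
\ell_j(s)=\int\ell(\zeta+\tfrac s2)\,\mu_j(d\zeta),\qquad X_j(s)=\int X(\zeta+\tfrac s2)\,\mu_j(d\zeta),\qquad c_{jk}(s)=\frac2\beta\iint\frac{\mu_j(d\zeta)\,\mu_k(d\xi)}{(\zeta+\xi+s/2)^2}.
$$
These are real, by the symmetry of $\mu_j$. Lemma 2 and its derivatives in $\zeta$ and $\xi$ give
$$
2L\ell_j(s)=X_j(s)+O(\varepsilon),\qquad2\Gamma\big(\ell_j(s),X_k(s')\big)=-c_{jk}(s+s')+O(\varepsilon), \tag{7}
$$
$$
LX_j(s)=\partial_sX_j(s)+O(\varepsilon),\qquad\Gamma\big(X_j(s),X_k(s')\big)=-c_{jk}'(s+s')+O(\varepsilon). \tag{8}
$$
Write $X_j^t(s)$ for $X_j(s)$ evaluated at the configuration $x(t)$. Then $Z=\sum_jX_j^{t_j}(0)=O(1)$.

*Step 1: the covariance.* Let $\tau=|t_j-t_k|/2$, and suppose first that $\tau>0$. The elementary formula $\int_0^\infty e^{-\tau g}(1-\cos bg)\,\frac{dg}g=\frac12\log(1+b^2/\tau^2)$ gives, for $x,y<0$,
$$
G(t_j,x;t_k,y)=\frac1\pi\int_0^\infty e^{-\tau g}\sin(g\sqrt{-x})\sin(g\sqrt{-y})\,\frac{dg}g .
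$$
Integrating by parts and setting $x=-u^2$,
$$
\int_{-\infty}^0f_\zeta'(x)\sin(g\sqrt{-x})\,dx=g\int_0^\infty\frac{2\zeta\cos gu}{\zeta^2+u^2}\,du=\pi g\,e^{-g\zeta}.
$$
By Fubini's theorem,
$$
\mathcal C(t_j,f_\zeta';t_k,f_\xi')=\frac2\beta\int_0^\infty g\,e^{-g(\zeta+\xi+\tau)}\,dg=\frac2{\beta(\zeta+\xi+\tau)^2}.
$$
This extends to $\tau=0$ by dominated convergence and (4). Integrating against $\mu_j\otimes\mu_k$, we find
$$
\sigma^2=\sum_{j,k}c_{jk}(|t_j-t_k|).
$$

*Step 2: time zero.* Put
$$
Z_0=\sum_jX_j^0(t_j),\qquad\Phi=\sum_j\ell_j(t_j),\qquad\sigma_0^2=\sum_{j,k}c_{jk}(t_j+t_k),
$$
with $\Phi$ also evaluated at $x(0)$. By (7), $Z_0=2L\Phi+O(\varepsilon)$ and $2\Gamma(\Phi,Z_0)=-\sigma_0^2+O(\varepsilon)$. By (5), the function $\chi(\theta)=\mathbb Ee^{\mathrm i\theta Z_0}$ satisfies
$$
\begin{aligned}
\chi'(\theta)&=2\mathrm i\,\mathbb E\big[e^{\mathrm i\theta Z_0}L\Phi\big]+O(\varepsilon)\\
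&=2\theta\,\mathbb E\big[e^{\mathrm i\theta Z_0}\,\Gamma(\Phi,Z_0)\big]+O(\varepsilon)=-\theta\sigma_0^2\,\chi(\theta)+O(\varepsilon).
\end{aligned}
$$
Since $\chi(0)=1$, we get $\chi(\theta)\to e^{-\theta^2\sigma_0^2/2}$.

*Step 3: later times.* Apply Itô's formula to $t\mapsto X_j^t(t_j-t)$ on $[0,t_j]$. By (8) and stationarity, its drift is $O(\varepsilon)$. Let $M$ be the sum over $j$ of the martingale parts, the $j$th stopped at $t_j$. Then
$$
Z=Z_0+M_T+O(\varepsilon).
$$
Brackets are time integrals of $2\Gamma$, so (8) and Step 1 give
$$
\langle M\rangle_T=-2\sum_{j,k}\int_0^{t_j\wedge t_k}c_{jk}'(t_j+t_k-2t)\,dt+O(\varepsilon)=\sigma^2-\sigma_0^2+O(\varepsilon).
$$
Stop $M$ when its bracket reaches $\sigma^2-\sigma_0^2+1$. This changes $M$ only on an event of probability $o(1)$. Now $\exp(\mathrm i\theta M+\theta^2\langle M\rangle/2)$ is a uniformly bounded martingale, and $Z_0$ is measurable at time $0$. Therefore
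$$
\chi(\theta)=\mathbb E\,e^{\mathrm i\theta(Z_0+M_T)+\theta^2\langle M\rangle_T/2}=e^{\theta^2(\sigma^2-\sigma_0^2)/2}\,\mathbb Ee^{\mathrm i\theta Z}+o(1).
$$
Together with Step 2, this proves the proposition. ∎

## 4. Proof of the theorem

We first let $n\to\infty$ with $\eta$ fixed.

**Lemma 4.** *The sum $W(t)=\sum_i(1+a_i(t)^2)^{-1}$ satisfies $\|W(t)\|_p\le C_p/\varepsilon$. For $f_1,\dots,f_d\in\mathcal R$ and times $t_1,\dots,t_d$, there is a coupling in which $\sum_if_j(x_i(t_j))\to\sum_if_j(a_i(t_j))$ in every $L^p$, for each $j$.*

*Proof.* By (A) and Skorokhod's theorem, assume that $x_i(t)\to a_i(t)$ almost surely for all $i$ and the finitely many times concerned. We drop the time from the notation.

For $R\ge1$ we have $\operatorname{Im}r(\mathrm iR)\to\sqrt{R/2}>\varepsilon$, so Lemma 1 applies at $w=\mathrm iR$ for large $n$. Since $\sum_i(R^2+x_i^2)^{-1}\le\operatorname{Im}Y(\mathrm iR)/(\varepsilon R)$,
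$$
\limsup_{n\to\infty}\Big\|\sum_i\frac1{R^2+x_i^2}\Big\|_p\le\frac{C_p}{\varepsilon\sqrt R}. \tag{9}
$$
By Fatou's lemma the same bound holds for the $a_i$. This bounds $W$ and shows that $a_i\to-\infty$ as $i\to\infty$.

Multiply $f_j$ by a continuous compactly supported cutoff with values in $[0,1]$ that equals $1$ on $[-R,R]$. The truncated sums converge almost surely, because the particles are ordered and $a_i\to-\infty$. They are bounded in every $L^p$ by (9) with $R=1$, so they converge in every $L^p$. The discarded part of $f_j$ is at most $C/(R^2+x^2)$ in absolute value, with $C$ independent of $R$. By (9), its contribution vanishes as $R\to\infty$. ∎

Call a Borel function $\phi$ *tame* if $|\phi(x)|\le C\big((1+|x|)^{-3}+e^{\Lambda x}\big)$ for some $C,\Lambda>0$. Then $\int_{-\infty}^x|\phi|\le C'(1+e^{2\Lambda x})/(1+x^2)$, and so
$$
\int|\phi(x)|\,N_\eta(t,x)\,dx=\sum_i\int_{-\infty}^{a_i(t)}|\phi|\le C'\big(1+e^{2\Lambda a_1(t)}\big)W(t). \tag{10}
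$$
By (B) and Lemma 4, the right side has finite moments of all orders. With $f(x)=\int_{-\infty}^x\phi$, we may thus write
$$
H_\eta(t;\phi):=\int\phi(x)H_\eta(t,x)\,dx=\sum_if(a_i(t))-\mathbb E\sum_if(a_i(t)).
$$

Proposition 3 is uniform in $n$, so by Lemma 4 it holds with $a_i$ in place of $x_i$. By the Cramér–Wold device, $(H_\eta(t_j;f_j'))_j$ converges in law to a Gaussian vector when all $f_j\in\mathcal R$. It is bounded in every $L^p$, so its moments converge too. Thus Wick's formula
$$
\lim_{\eta\to0}\mathbb E\prod_{j=1}^dH_\eta(t_j;\phi_j)=\sum_{\Pi}\ \prod_{\{j,k\}\in\Pi}\mathcal C(t_j,\phi_j;t_k,\phi_k) \tag{11}
$$
holds when $\phi_j=f_j'$ with $f_j\in\mathcal R$. Here $\Pi$ runs over the pairings of $\{1,\dots,d\}$. The next lemma lets us extend (11) by approximation.

**Lemma 5.** *Let $\phi$ and $\psi$ be tame.*

*(a) If $\phi=0$ on $(-\infty,1]$, then $\|H_\eta(t;\phi)\|_p\to0$ as $\eta\to0$.*

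*(b) If $|\phi|\le\psi$, then $\|H_\eta(t;\phi)\|_p\le2\|H_\eta(t;\psi)\|_p$.*

*Proof.* (a) The left side of (10) vanishes unless $a_1(t)>1$. By Hölder's inequality,
$$
\|H_\eta(t;\phi)\|_p\le2C'\,\big\|1+e^{2\Lambda\eta\mathcal A_1(0)}\big\|_{3p}\ \|W(t)\|_{3p}\ \mathbb P\big(\mathcal A_1(0)>1/\eta\big)^{1/(3p)}.
$$
By (B), the first norm stays bounded and the probability decays faster than any power of $\eta$. The second norm is at most $C\eta^{-3/2}$.

(b) The function $u\mapsto u_+^\beta$ is log-concave. Hence each factor of (2), and so their product, satisfies the inequality in (C). Passing to the limit, any finitely many of the $a_i(t)$ at a fixed time $t$ are associated.

The centered variables $U_\pm=H_\eta\big(t;\frac{\psi\pm\phi}2\big)$ are limits of nondecreasing functions of finitely many $a_i(t)$, so they are associated as well. Since $p$ is even, convexity gives
$$
\mathbb E(U_++U_-)^p\ge\mathbb EU_\pm^p+p\operatorname{Cov}\big(U_\pm^{p-1},U_\mp\big)\ge\mathbb EU_\pm^p .
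$$
Finally, $U_++U_-=H_\eta(t;\psi)$ and $U_+-U_-=H_\eta(t;\phi)$. ∎

**Continuous test functions.** Let $\phi(x)$ be continuous and satisfy the bound (3). Put
$$
q(x)=\frac1{1+(x-2)^2}\in\mathcal R .
$$
On $(-\infty,1]$ we have $q'>0$, and $q'(x)\sim2|x|^{-3}$ as $x\to-\infty$. Since $\gamma>3$, the ratio $\phi/q'$ on $(-\infty,1]$ extends to a continuous function of $q\in[0,1/2]$.

Let $\delta\in(0,1]$. By Weierstrass's theorem there is a polynomial $P$ with $P(0)=0$ and $|\phi/q'-P'(q)|\le\delta$ on $(-\infty,1]$. Then $f=P(q)$ lies in $\mathcal R$, and $|\phi-f'|\le\delta q'$ on $(-\infty,1]$. Lemma 5(a) lets us discard the parts of $\phi-f'$ and $q'$ on $(1,\infty)$. Lemma 5(b) then gives
$$
\limsup_{\eta\to0}\|H_\eta(t;\phi-f')\|_p\le2\delta\limsup_{\eta\to0}\|H_\eta(t;q')\|_p\le C_p\delta. \tag{12}
$$
In particular, $\|H_\eta(t;\phi)\|_p$ stays bounded as $\eta\to0$.

Now take such functions $\phi_1,\dots,\phi_d$ and replace each by its approximation $f_j'$. By (12) and Hölder's inequality, the expectation in (11) changes by at most $C\delta$ for small $\eta$, with $C$ independent of $\delta$. By (4), the right side also changes by at most $C\delta$. Letting $\delta\to0$ proves (11) for all continuous $\phi_j$ satisfying (3).

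**Integration in time.** Let $\nu_j=\phi_j(t,x)\,m_j(dt)\,dx$ be admissible. By (10) and stationarity, the integrals $\int H_\eta\,d\nu_j$ converge absolutely almost surely, and Fubini's theorem gives
$$
\mathbb E\prod_j\int H_\eta\,d\nu_j=\int\mathbb E\prod_jH_\eta\big(t_j;\phi_j(t_j,\cdot)\big)\ \prod_jm_j(dt_j).
$$
Let $\psi_j$ be the right side of (3) for $\phi_j$. By Hölder's inequality, Lemma 5(b) and stationarity, the integrand is at most $\prod_j2\|H_\eta(0;\psi_j)\|_{2d}$ in absolute value. This stays bounded as $\eta\to0$.

By (11) and dominated convergence, the limit is Wick's formula with covariances $\frac2{\beta\pi}\iint G\,d\nu_j\,d\nu_k$. The $\nu_j$ may repeat, so all joint moments converge to the required Gaussian moments. A Gaussian law is determined by its moments, so convergence in law follows. ∎
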